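\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{On the oscillating Lifshitz tails\\ of the one-dimensional Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Anderson model on $\Z$ near a spectral edge created by an isolated
atom of the single-site distribution. If the atom has mass $p$, we show that the
number of states per site within distance $E$ of the edge is asymptotic to
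$p^{\pi/\sqrt E}Q(\pi/\sqrt E)$, where $Q$ is a continuous periodic function
given by a random continued fraction. For distributions with countable support,
we prove that $Q$ is never constant, and in fact never real-analytic. This
establishes the band-edge oscillations predicted by Nieuwenhuizen and Luck in
1987. It covers every spectral edge of the Anderson--Bernoulli model, for all
couplings and concentrations. As a consequence, the ground-state energy in a
large box has no non-degenerate limit law under any affine normalization.
\end{abstract}

{\small 2020 {\it Mathematics Subject Classification.\/}
82B44, 47B80 (primary), 60G70, 60H25 (secondary).}\\
{\small{\it Keywords and phrases.\/}
Anderson--Bernoulli model, integrated density of states, Lifshitz tail, periodic
amplitude, random harmonic chain, random continued fraction, extreme eigenvalue.}

\section{Introduction}
\label{sec_in}

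Near the edges of its spectrum, a disordered medium has very few states.
Lifshitz~\cite{Lif} explained this by observing that such states require a large
region free of impurities, which is exponentially unlikely. The basic example is
the Anderson model on $\Z$,
\begin{equation}
\label{in1}
(H\psi)(n)=2\psi(n)-\psi(n+1)-\psi(n-1)+V_n\psi(n),
\end{equation}
where the $V_n$ are independent and identically distributed. Suppose for the
moment that $V_n\geq0$, and that $V_n=0$ with probability $p\in(0,1)$. A stretch
of about $\ell$ zeros has probability $p^\ell$, and carries a state of energy
close to $\pi^2/\ell^2$. Accordingly, the integrated density of states $N$
satisfies
\begin{equation}
\label{in2}
\log N(E)\sim\frac{\pi\log p}{\sqrt E}\qquad\text{as $E\downarrow0$.}
\end{equation}

On the logarithmic scale, these \emph{Lifshitz tails} are well understood in all
dimensions, see \cite{Sim85,PF,BK}. Edges of spectral gaps are treated, on the
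doubly logarithmic scale, in \cite{Mez,Sim87}. More is known for the
one-dimensional Bernoulli model, in which $V_n\in\{0,\lambda\}$. Bishop, Borovyk
and Wehr~\cite{BBW} obtained upper and lower bounds with the same exponential
factor, and S\'anchez-Mendoza~\cite{SM} found explicit two-sided bounds when
$\lambda$ is large enough to split the spectrum.

The prefactor is more delicate, because it feels that a stretch of zeros has an
integer length. Nieuwenhuizen and Luck~\cite{NL}, following \cite{NLCHV},
examined it for the closely related harmonic chain with random masses. By an
asymptotic analysis of the equation of Dyson and Schmidt~\cite{Dys,Sch}, supported
by numerical data, they arrived at a law which in the present notation reads
\begin{equation}
\label{in3}
N(E)\sim p^{\pi/\sqrt E}\,Q\bigl(\pi/\sqrt E\bigr),
\end{equation}
where the \emph{amplitude} $Q$ oscillates with period $1$. This prediction has
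two parts:
\begin{enumerate}
\item the ratio $N(E)/p^{\pi/\sqrt E}$ approaches a periodic function of
$\pi/\sqrt E$;
\item this function is not constant.
\end{enumerate}
Both are elementary for $\lambda=\infty$, when the chain falls into independent
pieces. For finite $\lambda$, a state penetrates its surroundings, and the
integer length is blurred by a random amount. At weak disorder the blurring
extends over many lattice spacings, and it is no longer clear that any
oscillation survives. As far as we know, neither part has been proved for general
$\lambda$ and $p$.

In this work we prove both. Theorem~\ref{thm_tail} gives~\eqref{in3} whenever the
edge is created by an isolated atom, be it the bottom of the spectrum or the edge
of a gap. The amplitude is
\[
Q(\ell)=(1-p)\,\EE\bigl[p^{\lfloor\ell-X-X'\rfloor-\ell}\bigr],
\]
where $X$ and $X'$ are independent penetration lengths. The main result,
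Theorem~\ref{thm_osc}, states that $Q$ is not real-analytic if the single-site
distribution has countable support. No condition on the strength of the disorder
is needed.

The oscillation also affects the lowest eigenvalue in a box. Its leading order in
the Bernoulli model was found by Bishop and Wehr~\cite{BW}. In several continuum
models, its fluctuations are known to have a limit law~\cite{GMS,McK}.
Theorem~\ref{thm_gs} shows that on the lattice there is instead a circle of
subsequential limits, which no affine normalization reduces to a single law.

\section{Model and results}
\label{sec_mr}

\subsection{The density of states}
\label{ssec_model}

Let $\mu$ be the law of $V_0$, and let $S\subset\R$ be its support, which is a
closed set. For $L\geq2$ and $b\in\{-1,0,1\}$, we denote by $H_L^b$ the
$L\times L$ matrix obtained from~\eqref{in1} on $\{1,\dots,L\}$ by imposing
\[
\psi(0)=b\,\psi(1),\qquad\psi(L+1)=b\,\psi(L).
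\]
Let $N_L^b(E)$ be the number of its eigenvalues strictly below $E$. We use the
following standard facts~\cite{PF,Kir}. The spectrum of $H$ is almost surely
$S+[0,4]$. For every $E$, the limit
\[
N(E)=\lim_{L\to\infty}\frac1L N_L^0(E)
\]
exists almost surely and is deterministic, and the function $N$ is continuous.

We place the edge under consideration at $E=0$, and work with the following
assumptions.

\medskip\noindent
{\bf Hypotheses.}
\begin{itemize}
\item[H1.] We have $p=\mu(\{0\})\in(0,1)$, and there is an $a\in(0,1]$ such that
\begin{equation}
\label{mr1}
S\subset(-\infty,-4-a]\cup\{0\}\cup[a,\infty).
\end{equation}
\item[H2.] The set $S\cap(0,\infty)$ is at most countable.
\end{itemize}

Hypothesis~H1 says that $0$ is the left end of a band, and that no other value of
the potential contributes spectrum near $0$. Both hypotheses hold for the
Bernoulli, binomial, geometric and Poisson laws, multiplied by any positive
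coupling constant. From now on we assume H1, and write
\begin{equation}
\label{mr2}
\beta=-\log p,\qquad\kappa=\frac\pi\ell,\qquad E(\ell)=2-2\cos\kappa .
\end{equation}
A site $n$ with $V_n\neq0$ is called a \emph{barrier}.

\subsection{The penetration length}
\label{ssec_pen}

Consider the maps
\[
g_v(w)=\frac1{2+v-w}.
\]
The map $g_0$ sends $[-1,1]$ into itself and has Lipschitz constant $1$ there. If
$v\in S\setminus\{0\}$, then $|g_v|\leq(1+a)^{-1}$ and $|g_v'|\leq(1+a)^{-2}$ on
$[-1,1]$. Almost surely there are infinitely many barriers to the left of any
site, so that
\begin{equation}
\label{mr3}
W_n=\lim_{k\to\infty}g_{V_n}\circ g_{V_{n-1}}\circ\dots\circ g_{V_{n-k}}(w)
\end{equation}
exists, does not depend on $w\in[-1,1]$, and belongs to $[-1,1)$. Put
$Y_n=W_n/(1-W_n)$. This is a stationary sequence with values in
$[-\frac12,\infty)$, and $W_n=g_{V_n}(W_{n-1})$ becomes
\begin{equation}
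\label{mr4}
Y_n=\frac{1+Y_{n-1}}{1+V_n(1+Y_{n-1})}.
\end{equation}
If $\psi$ is the solution of $H\psi=0$ decaying at $-\infty$, then
$W_n=\psi(n)/\psi(n+1)$. The straight line through its values at $n$ and $n+1$
vanishes at $n-Y_n$.

The \emph{penetration length} $X$ is a random variable distributed as $Y_0$
conditioned on $V_0\neq0$. It satisfies $-\frac12\leq X\leq1/a$. Let $X'$ be an
independent copy of $X$, and define
\begin{equation}
\label{mr5}
Q(\ell)=(1-p)\,\EE\bigl[p^{\lfloor\ell-X-X'\rfloor-\ell}\bigr].
\end{equation}
This function has period $1$, and is bounded above and below by positive
constants. Since $\lfloor\ell-y\rfloor$ is the smallest integer $j$ with
$j+1+y>\ell$, we also have
\begin{equation}
\label{mr6}
p^\ell Q(\ell)=(1-p)^2\sum_{j\in\Z}p^j\,\PP\{j+1+X+X'>\ell\}.
\end{equation}

\subsection{Main results}
\label{ssec_res}

\begin{theorem}
\label{thm_tail}
Assume {\rm H1}. Then $Q$ is continuous, and
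\begin{equation}
\label{mr7}
N(E(\ell))-N(0)=p^\ell Q(\ell)\,[1+o(1)]\qquad\text{as $\ell\to\infty$.}
\end{equation}
\end{theorem}

Since $\ell-\pi/\sqrt{E(\ell)}\to0$, one may replace $\ell$ by $\pi/\sqrt E$ on
the right-hand side.

\begin{theorem}
\label{thm_osc}
Assume {\rm H1} and {\rm H2}. Then $Q$ is not real-analytic on $\R$. In
particular, it has infinitely many nonzero Fourier coefficients, and
$p^{-\pi/\sqrt E}[N(E)-N(0)]$ has no limit as $E\downarrow0$.
\end{theorem}

The next statement spells out two cases. The second one is the setting
of~\cite{NL}.

\begin{cor}
\label{cor_edges}
In each of the following situations, the quantity $\mathcal N(E)$ is asymptotic,
as $E\downarrow0$, to $p^{\pi/\sqrt E}Q(\pi/\sqrt E)$ for a positive, continuous,
non-constant function $Q$ of period~$1$.
\begin{enumerate}
\item {\bf Finite alloys.} The set $S$ is finite with at least two points, and
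$E_0$ is an endpoint of a connected component of the spectrum. Here
$\mathcal N(E)=N(E_0+E)-N(E_0-E)$, and $p$ is the mass of $E_0$ for a left
endpoint, and of $E_0-4$ for a right endpoint.
\item {\bf Harmonic chains.} The masses $m_n>0$ are independent and identically
distributed, with finitely many values. The smallest value $m_*$ has probability
$p\in(0,1)$. Here $\mathcal N(E)$ is the limiting proportion of modes of
\[
\omega^2m_n\psi(n)=2\psi(n)-\psi(n+1)-\psi(n-1)
\]
which satisfy $\omega^2>(4-E)/m_*$.
\end{enumerate}
\end{cor}

Finally, let $E_L$ be the lowest eigenvalue of $H_L^0$, and set
\[
\ell_L=\frac{\log L}\beta,\qquad
\xi_L=\frac{\ell_L^3}{2\pi^2}\Bigl(\frac{\pi^2}{\ell_L^2}-E_L\Bigr).
\]

\begin{theorem}
\label{thm_gs}
Assume {\rm H1} and $S\subset[0,\infty)$. For every $x\in\R$,
\begin{equation}
\label{mr8}
\PP\{\xi_L\leq x\}=\exp\bigl\{-p^xQ(\ell_L+x)\bigr\}+o(1)
\qquad\text{as $L\to\infty$.}
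\end{equation}
If {\rm H2} holds as well, there are no constants $a_L>0$ and $b_L$ for which
$a_LE_L+b_L$ converges in distribution to a non-degenerate law.
\end{theorem}

The proofs are organized as follows. In Section~\ref{sec_count} we count exactly
the eigenvalues of a box containing at most one long stretch of zeros. A stretch
of $j$ sites behaves like an interval of length close to $j+1+X+X'$. In
Section~\ref{sec_tail} we take boxes which are large enough for their ends to be
negligible, but small enough for two long stretches to be rare.
Dirichlet--Neumann bracketing, the usual tool in this subject~\cite{Sim85}, then
loses only a factor $1+o(1)$, and the sum over $j$ gives~\eqref{mr6}.

Theorem~\ref{thm_osc} is proved in Section~\ref{sec_amp}. If $Q$ were analytic,
the law of $1+Y_0$ would have, on a right half-line, a density $F$ equal to
$\e^{-\beta z}$ times an analytic periodic function. Stationarity allows one to
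reconstruct this law from its tail, moving to the left. Every correction to $F$
met along the way continues analytically to a \emph{bounded} function on the
negative axis, whereas $F$ is unbounded there. Hence the corrections cannot
cancel $F$. But they would have to, because the law vanishes on $(0,\frac12)$.

\subsection{Discussion}
\label{ssec_disc}

\subsubsection*{Strong and weak disorder}

By Proposition~\ref{prop_fourier} below, $Q$ is constant if and only if the entire
function
\begin{equation}
\label{mr9}
\Phi(s)=\EE[\e^{sX}]
\end{equation}
vanishes at all points $\beta+2\pi\ii k$ with $k\in\Z\setminus\{0\}$.
Equivalently, the measure $\e^{\beta x}\PP\{X\in\dd x\}$ must be uniform modulo
$1$. In the Bernoulli model, $0<X\leq1/\lambda$, so this is impossible for
$\lambda>1$. For small $\lambda$, the range of $X$ covers many periods, and
counting the zeros of $\Phi$ gives no obstruction. It is in this regime that the
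argument of Section~\ref{sec_amp} is needed.

\subsubsection*{Limitations}

The proof of Theorem~\ref{thm_osc} is by contradiction, and gives no lower bound
on the size of the oscillation. Hypothesis~H2 is used only to choose a starting
point outside a countable set. We do not know whether $Q$ can be constant for
some law satisfying H1 alone. The singularities at special frequencies inside the
spectrum, also studied in \cite{NLCHV,NL}, are not considered here.

\section{Counting eigenvalues in a box}
\label{sec_count}

This section is deterministic. We fix $b\in\{-1,1\}$, an integer $L\geq\ell$, and
numbers $V_1,\dots,V_L$ in the set on the right-hand side of~\eqref{mr1}. The
energy is $E=E(\ell)$, and $\ell$ is larger than a constant depending only
on~$a$.

\subsection{Passing through short wells}
\label{ssec_short}

Gaussian elimination of $H_L^b-E$, started at the left end, leads to the recursion
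\begin{equation}
\label{co1}
t_0=b,\qquad t_n=2\cos\kappa+V_n-\frac1{t_{n-1}}.
\end{equation}
We write $t'_n$ for the same recursion run from the right end, with $t'_{L+1}=b$.
On a stretch of zeros, \eqref{co1} is solved by the function
\[
\tau(y)=\frac{\sin\kappa(y+1)}{\sin\kappa y}=\cos\kappa+\sin\kappa\cot\kappa y,
\]
because
\begin{equation}
\label{co2}
2\cos\kappa-\frac1{\tau(y)}=\tau(y+1).
\end{equation}
The function $\tau$ decreases on $(0,\ell)$ and on $[-\frac12,0)$, with
$\tau(-\frac12)=-1$ and $\tau(\frac{\ell-1}2)=1$. For $0<y<\ell/2$ we have
$\sin\kappa\cot\kappa y\leq1/y$. This has two consequences.

First, every real $t$ with $|t|\geq1+a/2$ equals $\tau(y)$ for exactly one
$y\in[-\frac12,2/a]$. We denote it by $\varphi(t)$. Second, for large $\ell$,
\begin{equation}
\label{co3}
1-\frac a2\leq\tau(z)\leq3\qquad\text{if }\ \frac12\leq z\leq\ell-\frac4a .
\end{equation}
Indeed, $\tau(\frac12)=1+2\cos\kappa$ and $\tau(\ell-4/a)\geq\cos\kappa-a/4$.

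A \emph{well} is a maximal interval of $\{1,\dots,L\}$ on which $V$ vanishes. It
is \emph{long} if it has at least
\[
m=\lfloor\ell-6/a\rfloor
\]
sites. We say that the box has \emph{good ends} if any well containing $1$ or $L$
has at most $\ell/3$ sites.

\begin{lemma}
\label{lem_short}
Assume that the box has good ends. Let $n$ be a barrier with no long well to its
left. Then for $1\leq k\leq n$, the number $t_k$ is well defined, positive if
$V_k\geq0$, and negative if $V_k<0$. Moreover,
\begin{equation}
\label{co4}
1-\frac a2\leq t_n-V_n\leq3,\qquad\text{and thus}\qquad|t_n|\geq1+\frac a2 .
\end{equation}
The symmetric statement holds for $t'$.
\end{lemma}

\begin{proof}
We use induction over the barriers. Let $n_0=n-j-1$ be the previous barrier, or
$n_0=0$ if there is none. In the first case, $t_{n_0}=\tau(y)$ with
$y\in[-\frac12,2/a]$, and $j\leq m-1$. In the second case, $t_{n_0}=\tau(y)$ with
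$y\in\{-\frac12,\frac{\ell-1}2\}$, and $j\leq\ell/3$. In both cases the points
$y+1,\dots,y+j+1$ lie in $[\frac12,\ell-4/a]$. By~\eqref{co2},
\[
t_{n_0+k}=\tau(y+k)\quad(1\leq k\leq j),\qquad t_n=V_n+\tau(y+j+1).
\]
The claims follow from \eqref{co3} and~\eqref{mr1}.
\end{proof}

\subsection{The contribution of a long well}
\label{ssec_long}

We subtract from $N_L^b(E)$ the states of the bands lying below the edge, and
consider
\begin{equation}
\label{co5}
D=D_L^b=N_L^b(E)-\#\{1\leq n\leq L\colon V_n<0\}.
\end{equation}
Let $J$ be the number of $i\in\{0,\dots,L-m\}$ such that
$V_{i+1}=\dots=V_{i+m}=0$.

\begin{prop}
\label{prop_count}
\hfill
\begin{enumerate}
\item If the box has good ends and no long well, then $D=0$.
\item If it has good ends and exactly one long well $\{i+1,\dots,i+j\}$, then
\begin{equation}
\label{co6}
D=\#\{k\geq1\colon k\ell<j+1+x+x'\},
\end{equation}
where $x=\varphi(t_i)$ and $x'=\varphi(t'_{i+j+1})$.
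\item In all cases, $|D|\leq J+2$.
\end{enumerate}
\end{prop}

\begin{proof}
We use facts (A1)--(A3) from the Appendix.

In the first case, choose a barrier $n$. Eliminate the sites to its left from the
left, and those to its right from the right. By Lemma~\ref{lem_short}, the
negative pivots are those at sites with $V_k<0$. The last pivot is
\[
V_n+(t_n-V_n)+(t'_n-V_n)-2\cos\kappa .
\]
By~\eqref{co4}, it is at least $2-2\cos\kappa>0$ if $V_n\geq a$, and at most
$2-a-2\cos\kappa<0$ if $V_n\leq-4-a$. Hence $D=0$.

In the second case, the long well contains neither $1$ nor $L$. We eliminate the
sites $1,\dots,i$ from the left and $i+j+1,\dots,L$ from the right. By
Lemma~\ref{lem_short}, $D$ is the number of negative eigenvalues of the remaining
$j\times j$ matrix. This matrix is tridiagonal, with off-diagonal entries $-1$.
Its diagonal entries are $2\cos\kappa$, except that $1/\tau(x)$ is subtracted from
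the first and $1/\tau(x')$ from the last. Its leading principal minors are
\[
\Delta_k=\frac{\sin\kappa(x+k+1)}{\sin\kappa(x+1)}\quad(0\leq k<j),\qquad
\Delta_j=\frac{\sin\kappa\,\sin\kappa(x+x'+j+1)}
{\sin\kappa(x+1)\,\sin\kappa(x'+1)} .
\]
The last formula comes from
$\sin(A+\kappa)\sin(B+\kappa)-\sin A\sin B=\sin\kappa\sin(A+B+\kappa)$.
Thus the minors have the signs of $\sin\kappa z$ at the points
\[
z=x+1,\ x+2,\ \dots,\ x+j,\ x+x'+j+1 .
\]
These points start in $(0,\ell)$ and increase by steps smaller than $\ell$. The
number of sign changes is therefore the right-hand side of~\eqref{co6}.

For the third claim, replace $V_{i+1}$ by $a$ for every $i$ counted by $J$, and
replace $V_1$ and $V_L$ by $a$ if they vanish. This perturbation has rank at most
$J+2$, and does not affect the negative values of $V$. The first claim applies to
the new box.
\end{proof}

\section{The edge asymptotics}
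\label{sec_tail}

\subsection{Boxes of intermediate size}
\label{ssec_box}

The potential is now random again. We begin with a regularity property, obtained
by the usual argument on atoms of maximal mass.

\begin{lemma}
\label{lem_atom}
The law of $X+X'$ has no atoms, and $Q$ is continuous.
\end{lemma}

\begin{proof}
Suppose that $Y_0$ has an atom, and let $y$ be one of maximal mass. For fixed
$V_0$, the map $Y_{-1}\mapsto Y_0$ in~\eqref{mr4} is injective. Hence
$\PP\{Y_0=y\}$ is an average, over $V_0$, of masses of single points. The value
$V_0=0$ has positive weight and contributes the mass of $y-1$, which must
therefore be maximal as well. Iterating, we obtain infinitely many atoms of equal
mass, which is impossible. So $Y_0$, $X$ and $X+X'$ have no atoms. Continuity of
$Q$ follows from~\eqref{mr5} by dominated convergence.
\end{proof}

\begin{prop}
\label{prop_box}
Let $M=\lfloor p^{-3\ell/4}\rfloor$. As $\ell\to\infty$, uniformly in
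$L\in[M,2M]$ and $b\in\{-1,1\}$, both $\EE[D_L^b]$ and $\PP\{D_L^b\neq0\}$ are
equal to
\[
Lp^\ell\,[Q(\ell)+o(1)].
\]
\end{prop}

\begin{proof}
Put $\varepsilon=p^{\ell/4}$. Both $Lp^\ell$ and $Lp^m$ are of order
$\varepsilon$, so terms of size $o(\varepsilon)$ may be discarded.

Let $B$ be the event that the ends are not good, or that there are at least two
long wells. Then
\[
\PP(B)\leq2p^{\ell/3}+(Lp^m)^2=O(\varepsilon^{4/3}).
\]
Distinguishing overlapping and disjoint stretches of $m$ zeros, we also get
\[
\EE[J^2]\leq Lp^m\Bigl(1+2\sum_{k\geq1}p^k\Bigr)+(Lp^m)^2=O(\varepsilon).
\]
Proposition~\ref{prop_count} and the Cauchy--Schwarz inequality give
$\EE[|D|1_B]=O(\varepsilon^{7/6})$.

On $B^c$ we have $D=0$, unless exactly one of the events
\[
A_{ij}=\{V_i\neq0,\ V_{i+1}=\dots=V_{i+j}=0,\ V_{i+j+1}\neq0\},
\qquad j\geq m,\quad1\leq i<L-j,
\]
occurs. In that case $0\leq D\leq(j+1+4/a)/\ell$. Since
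$\PP(A_{ij})=(1-p)^2p^j$, the pairs with $j>3\ell/2$ contribute
$O(Lp^{3\ell/2})$. Among the others, those with $i\leq\ell$ or $i+j\geq L-\ell$
contribute $O(\ell p^\ell)$. Both terms are $o(\varepsilon)$.

For each remaining pair $(i,j)$, formula~\eqref{co6} shows that on
$A_{ij}\cap B^c$,
\begin{equation}
\label{ta1}
D=1_{\{j+1+x+x'>\ell\}}.
\end{equation}
Let $\PP_{ij}$ denote conditional probability given $A_{ij}$. We have
$\PP_{ij}(B)\leq2p^{\ell/3}+Lp^m\to0$. Under $\PP_{ij}$, the variable $X=Y_i$ and
its mirror image $X'$, built from $V_{i+j+1},V_{i+j+2},\dots$, are independent
copies of the penetration length. We claim that for every $\delta>0$, uniformly
in the remaining pairs,
\begin{equation}
\label{ta2}
\PP_{ij}\bigl(B^c\cap\{|x-X|+|x'-X'|>\delta\}\bigr)\to0 .
\end{equation}

To see this, fix $k$. Choose $R$ so large that, with $\PP_{ij}$-probability as
close to $1$ as we wish, the interval $[i-R,i]$ contains at least $k+1$ barriers.
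This choice does not depend on $i$, $j$ or $\ell$. Let $n$ be the leftmost of
these barriers; it belongs to the box once $\ell>R$. On $B^c$,
Lemma~\ref{lem_short} gives $1/t_n\in[-1,1]$, and \eqref{co1} reads
\[
1/t_i=g_{V_i-E}\circ\dots\circ g_{V_{n+1}-E}(1/t_n).
\]
There are at most $R$ maps in this composition, and for $E=0$ all denominators
have modulus at least $1$. Setting $E=0$ thus changes the result by $o(1)$,
uniformly in the potential. The composition with $E=0$ differs from $W_i$ by at
most $2(1+a)^{-2k}$. Finally,
\[
\tan\bigl(\kappa\varphi(1/w)\bigr)=\frac{w\sin\kappa}{1-w\cos\kappa},
\]
so $\varphi(1/w)\to w/(1-w)$ uniformly for $0<|w|\leq(1+a/2)^{-1}$. As $k$ was
arbitrary, and the same argument applies to $x'$, this proves~\eqref{ta2}.

The distribution function of $X+X'$ is uniformly continuous by
Lemma~\ref{lem_atom}. Therefore \eqref{ta1} and \eqref{ta2} imply, uniformly in
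the remaining pairs,
\[
\PP_{ij}\bigl(B^c\cap\{D=1\}\bigr)=\PP\{j+1+X+X'>\ell\}+o(1).
\]
We multiply by $(1-p)^2p^j$ and sum. For each $j$ there are $L-O(\ell)$ values of
$i$, and $\sum_{j\geq m}p^j=O(p^\ell)$. The probability on the right vanishes for
$j<m$, and restoring the terms $j>3\ell/2$ costs $o(\varepsilon)$. The result
follows from~\eqref{mr6}.
\end{proof}

\subsection{From boxes to the whole line}
\label{ssec_line}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
By \eqref{app2} and~\eqref{co5},
\[
\frac1M\EE[D_M^{-1}]\leq N(E(\ell))-\mu\bigl((-\infty,0)\bigr)
\leq\frac1M\EE[D_M^{1}].
\]
Both bounds equal $p^\ell[Q(\ell)+o(1)]$ by Proposition~\ref{prop_box}. Since $N$
is continuous, it follows that $N(0)=\mu((-\infty,0))$, and \eqref{mr7} is proved.
\end{proof}

The next two proofs use Theorem~\ref{thm_osc}, whose proof in
Section~\ref{sec_amp} does not depend on them.

\begin{proof}[Proof of Corollary~\ref{cor_edges}]
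A left endpoint $E_0$ of a component of $S+[0,4]$ belongs to $S$, and every other
$v\in S$ satisfies $v>E_0$ or $v<E_0-4$. Hence $V-E_0$ satisfies H1 and H2, and
$N$ is constant just below $E_0$. Conjugation by $\psi(n)\mapsto(-1)^n\psi(n)$
turns $H$ into $4-\widetilde H$, where $\widetilde H$ has potential $-V$. This
reduces right endpoints to left ones.

For the chain, let $N_c$ and $Q_c$ refer to the potential $c(m_n-m_*)$, $c>0$. The
same conjugation and Sylvester's law of inertia show that
$\mathcal N(E)=N_c(E)$ with $c=(4-E)/m_*$. The function $N_c$ is nonincreasing in
$c$. With $c_*=4/m_*$, any fixed $c_0\in(0,c_*)$ and small $E$, we thus have
\[
N_{c_*}(E)\leq\mathcal N(E)\leq N_{c_0}(E).
\]
The limit~\eqref{mr3} is locally uniform in $c$, so $X$ depends continuously on
$c$. By Lemma~\ref{lem_atom}, the distribution functions of $X+X'$ converge
uniformly as $c_0\uparrow c_*$. Then \eqref{mr6} gives $Q_{c_0}\to Q_{c_*}$
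uniformly, and the claim holds with $Q=Q_{c_*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gs}]
Take $\ell=\ell_L+x$, so that $Lp^\ell=p^x$. Split $\{1,\dots,L\}$ into blocks of
lengths $L_1,\dots,L_k\in[M,2M]$. Here $D$ is simply the number of eigenvalues
below $E(\ell)$. By \eqref{app1} and independence,
\[
\prod_{r=1}^k\PP\{D^{1}_{L_r}=0\}\leq\PP\{E_L\geq E(\ell)\}
\leq\prod_{r=1}^k\PP\{D^{-1}_{L_r}=0\}.
\]
As $Mp^\ell\to0$, Proposition~\ref{prop_box} shows that both products equal
$\exp\{-p^xQ(\ell)\}+o(1)$. Moreover,
\[
E(\ell_L+x)=\frac{\pi^2}{\ell_L^2}-\frac{2\pi^2x}{\ell_L^3}+O(\ell_L^{-4}).
\]
Monotonicity in $x$ and uniform continuity of $Q$ now yield~\eqref{mr8}.

Every $\theta\in[0,1)$ is a limit point of $\ell_L$ modulo $1$. Along a
corresponding subsequence, $\xi_L$ converges in law, with continuous limiting
distribution function
\[
G_\theta(x)=\exp\{-p^xQ(x+\theta)\}.
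\]
Suppose that $a_LE_L+b_L$ had a non-degenerate limit. By the convergence of types
theorem, for each $\theta$ there would be $A>0$ and $B$ such that
$G_\theta(x)=G_0(Ax+B)$, that is,
\[
-\beta x+\log Q(x+\theta)=-\beta(Ax+B)+\log Q(Ax+B)\qquad\text{for all $x$.}
\]
Since $\log Q$ is bounded, $A=1$. Averaging over a period then gives $B=0$. Hence
$Q(x+\theta)=Q(x)$ for all $x$ and $\theta$, in contradiction with
Theorem~\ref{thm_osc}.
\end{proof}

\section{Properties of the amplitude}
\label{sec_amp}

\subsection{Fourier coefficients}
\label{ssec_fourier}

The amplitude is a sum of integer translates of one function, so its Fourier
coefficients are obtained by unfolding the sum. Berglund and
Gentz~\cite[Section~5.2]{BG} use this standard device for the periodic profile of
a noise-induced exit law, where the coefficients are values of the Gamma function.
Here they involve the function $\Phi$ of~\eqref{mr9}, whose zeros are not known.

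\begin{prop}
\label{prop_fourier}
For every $k\in\Z$,
\begin{equation}
\label{am1}
\int_0^1Q(\ell)\e^{-2\pi\ii k\ell}\,\dd\ell
=\frac{(1-p)^2}{p}\,\frac{\Phi(\beta-2\pi\ii k)^2}{\beta-2\pi\ii k}.
\end{equation}
\end{prop}

\begin{proof}
Let $s=\beta-2\pi\ii k$. Substituting $u=\ell-j$ in the $j$th term of~\eqref{mr6},
we find that the left-hand side equals
\[
(1-p)^2\int_{-\infty}^\infty\e^{su}\,\PP\{1+X+X'>u\}\,\dd u
=\frac{(1-p)^2}{s}\,\EE\bigl[\e^{s(1+X+X')}\bigr].
\]
It remains to note that $\e^s=1/p$.
\end{proof}

Let $\sigma$ be the law of $1+Y_0$. It is supported in $[\frac12,\infty)$. The
next lemma transfers analyticity from $Q$ to the tail of $\sigma$.

\begin{lemma}
\label{lem_tail}
Suppose that $Q$ is real-analytic. Then there is a real-analytic function $F$ on
$\R$, unbounded on $(-\infty,0]$ and satisfying
\begin{equation}
\label{am2}
F(z+1)=pF(z),
\end{equation}
such that $\sigma$ has density $F$ on $(1/a,\infty)$.
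\end{lemma}

\begin{proof}
The Fourier coefficients of $Q$ decay exponentially, and by~\eqref{am1} so do the
numbers $\Phi(\beta-2\pi\ii k)$. These are the Fourier coefficients of the measure
$\rho(\dd x)=\e^{\beta x}\PP\{X\in\dd x\}$ reduced modulo $1$. Hence there is a
real-analytic function $q$ of period $1$, with mean $\Phi(\beta)>0$, such that
\[
\sum_{j\in\Z}\rho(A-j)=\int_Aq(z)\,\dd z
\]
for all Borel sets $A\subset\R$.

Decompose according to the last barrier at or before $0$. By~\eqref{mr4}, $1+Y_0$
has the law of $X+T$, where $T$ is independent of $X$ and
$\PP\{T=j\}=(1-p)p^{j-1}$ for $j\geq1$. If $A\subset(1/a,\infty)$, then
$\rho(A-j)=0$ for $j\leq0$, and thus
\[
\int_A\e^{\beta z}\,\sigma(\dd z)=\frac{1-p}p\sum_{j\geq1}\rho(A-j)
=\frac{1-p}p\int_Aq(z)\,\dd z .
\]
The function $F(z)=p^{-1}(1-p)\e^{-\beta z}q(z)$ has the required properties.
\end{proof}

\subsection{Reconstructing the law from its tail}
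\label{ssec_rec}

We first write the stationarity of $Y_n$, that is, the Dyson--Schmidt equation at
the edge, in a convenient form. Let
\[
\gamma_v(z)=\frac z{1-vz},
\]
which is the inverse of $z\mapsto z/(1+vz)$. If $V_0\leq-4-a$, then \eqref{mr4}
gives $Y_0<0$, because $1+Y_{-1}\geq\frac12$. Consequently, for Borel sets
$A\subset(0,\infty)$,
\begin{equation}
\label{am3}
p\,\sigma(A)=\sigma(A+1)
-\int_{[a,\infty)}\sigma\bigl(\gamma_v(A\cap(0,1/v))\bigr)\,\mu(\dd v).
\end{equation}
All the maps on the right-hand side move points to the right.

For the rest of this section, suppose that $Q$ is real-analytic, and let $F$ be
given by Lemma~\ref{lem_tail}. We extend $F$ holomorphically to a complex
neighbourhood of $\R$. For $x>0$, consider the compact arc
\[
I_x=(-\infty,x]\cup\{\infty\}
\]
of the Riemann sphere. We call $x$ \emph{regular} if there is a function $h$,
holomorphic in a neighbourhood of $I_x$ in the sphere, such that $\sigma$ has
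density $F+h$ on a real neighbourhood of $x$. Every $x>1/a$ is regular, with
$h=0$.

\begin{lemma}
\label{lem_reg}
Let $x>0$ satisfy $1/x\notin S$, and put $K=S\cap(0,1/x)$. If $x+1$ and all points
$\gamma_v(x)$, $v\in K$, are regular, then $x$ is regular.
\end{lemma}

\begin{proof}
The set $K=S\cap[a,1/x]$ is compact. Since $S$ is closed, $S\cap(0,1/z)=K$ for all
real $z$ near $x$. For $A$ in a small neighbourhood of $x$, the integral
in~\eqref{am3} is therefore
\begin{equation}
\label{am4}
\int_K\sigma(\gamma_v(A))\,\mu(\dd v).
\end{equation}

Fix $v_0\in K$, and let $h_0$ be the function attached to the regular point
$\gamma_{v_0}(x)$. The pole $1/v_0$ of $\gamma_{v_0}$ lies outside $I_x$, and
\[
\gamma_{v_0}(I_x)=[-1/v_0,\gamma_{v_0}(x)].
\]
This is a \emph{bounded} real segment, contained in $I_{\gamma_{v_0}(x)}$. Thus
$F+h_0$ is holomorphic in a neighbourhood of it. By continuity of
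$(v,z)\mapsto\gamma_v(z)$ and compactness of $I_x$, there are neighbourhoods $K_0$
of $v_0$ in $K$ and $\Omega_0$ of $I_x$ in the sphere such that
\[
(v,z)\mapsto\frac{(F+h_0)(\gamma_v(z))}{(1-vz)^2}
\]
is bounded and continuous on $K_0\times\Omega_0$, and holomorphic in $z$. After
shrinking $K_0$, this function of $z$ is the density of
$A\mapsto\sigma(\gamma_v(A))$ on a real neighbourhood of $x$ which does not depend
on $v\in K_0$.

Cover $K$ by finitely many such sets $K_0$, make them disjoint, and integrate over
$v$. We find that the measure~\eqref{am4} has a density $h_*$ near $x$, where
$h_*$ is holomorphic in a neighbourhood of $I_x$. (If $K$ is empty, $h_*=0$.)

Let $h_1$ be attached to $x+1$. By \eqref{am3} and~\eqref{am2}, the density of
$\sigma$ near $x$ is
\[
\frac1p\bigl[F(z+1)+h_1(z+1)-h_*(z)\bigr]
=F(z)+\frac1p\bigl[h_1(z+1)-h_*(z)\bigr].
\]
The translation $z\mapsto z+1$ maps $I_x$ onto $I_{x+1}$, so the last bracket is
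holomorphic near $I_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_osc}]
By H2, there are countably many finite compositions of the M\"obius maps
$z\mapsto z+1$ and $\gamma_v$, $v\in S\cap(0,\infty)$. Each of them is injective.
We may therefore choose $x_0\in(0,\frac12)$ such that no composition, the identity
included, sends $x_0$ to a point $1/v$ with $v\in S\cap(0,\infty)$.

Let $\mathcal O$ be the set of points reached from $x_0$ by finitely many steps,
possibly none, of the form
\[
x\mapsto x+1\qquad\text{or}\qquad x\mapsto\gamma_v(x),\quad v\in S\cap(0,1/x).
\]
Then $1/x\notin S$ for all $x\in\mathcal O$. Since
$\gamma_v(x)-x=vx^2/(1-vx)\geq ax^2$, every step moves to the right by at least
$\eta=ax_0^2$.

The points of $\mathcal O$ larger than $1/a$ are regular. By Lemma~\ref{lem_reg}
and induction on $k$, so are those larger than $1/a-k\eta$. Hence $x_0$ is
regular; let $h$ be the function attached to it.

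As $x_0<\frac12$, the measure $\sigma$ vanishes near $x_0$. Thus $F+h=0$ near
$x_0$, and by the identity theorem on all of $(-\infty,x_0]$. But $h$ is bounded
on the compact arc $I_{x_0}$, while $F$ is unbounded on $(-\infty,0]$. This
contradiction shows that $Q$ is not real-analytic. The remaining assertions follow
from this and Theorem~\ref{thm_tail}.
\end{proof}

\appendix
\section{Appendix}

We collect the standard facts on real symmetric matrices used above.

\begin{itemize}
\item[(A1)] If Gaussian elimination is applied to some of the indices and all
pivots are nonzero, the number of negative eigenvalues equals the number of
negative pivots plus the number of negative eigenvalues of the remaining Schur
complement. This is a form of Sylvester's law of inertia.
\item[(A2)] For a tridiagonal $j\times j$ matrix with nonzero off-diagonal
entries, the number of negative eigenvalues equals the number of sign changes in
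the sequence $1=\Delta_0,\Delta_1,\dots,\Delta_j$ of leading principal minors,
zeros being omitted. This is Sturm's rule.
\item[(A3)] A perturbation of rank $r$ changes the number of negative eigenvalues
by at most~$r$.
\end{itemize}

Finally we recall Dirichlet--Neumann bracketing~\cite{Sim85,Kir}. The term
$-2\psi(n)\psi(n+1)$ of the quadratic form lies between
$\pm[\psi(n)^2+\psi(n+1)^2]$. If $\{1,\dots,L\}$ is split into consecutive blocks
of lengths $L_1,\dots,L_k\geq2$, each carrying its own part of the potential, it
follows that
\begin{equation}
\label{app1}
\bigoplus_{r=1}^kH^{1}_{L_r}\leq H_L^0\leq\bigoplus_{r=1}^kH^{-1}_{L_r},
\end{equation}
where the superscripts denote boundary conditions. Take all blocks of length $M$
and let $k\to\infty$. The law of large numbers gives
\begin{equation}
\label{app2}
\frac1M\EE\bigl[N_M^{-1}(E)\bigr]\leq N(E)\leq\frac1M\EE\bigl[N_M^{1}(E)\bigr].
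\end{equation}

\small
\begin{thebibliography}{NLCHV86}

\bibitem[BG04]{BG}
N.~Berglund and B.~Gentz, \emph{On the noise-induced passage through an unstable
periodic orbit I: Two-level model}, J. Stat. Phys. \textbf{114} (2004).

\bibitem[BBW15]{BBW}
M.~Bishop, V.~Borovyk and J.~Wehr, \emph{Lifschitz tails for random
Schr\"odinger operator in Bernoulli distributed potentials}, J. Stat. Phys.
\textbf{160} (2015).

\bibitem[BW12]{BW}
M.~Bishop and J.~Wehr, \emph{Ground state energy of the one-dimensional discrete
random Schr\"odinger operator with Bernoulli potential}, J. Stat. Phys.
\textbf{147} (2012).

\bibitem[BK01]{BK}
M.~Biskup and W.~K\"onig, \emph{Long-time tails in the parabolic Anderson model
with bounded potential}, Ann. Probab. \textbf{29} (2001).

\bibitem[Dys53]{Dys}
F.~J. Dyson, \emph{The dynamics of a disordered linear chain}, Phys. Rev.
\textbf{92} (1953).

\bibitem[GMS83]{GMS}
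L.~N. Grenkova, S.~A. Molchanov and Yu.~N. Sudarev, \emph{On the basic states of
one-dimensional disordered structures}, Comm. Math. Phys. \textbf{90} (1983).

\bibitem[Kir08]{Kir}
W.~Kirsch, \emph{An invitation to random Schr\"odinger operators}, Panoramas et
Synth\`eses \textbf{25}, Soc. Math. France, 2008.

\bibitem[Lif64]{Lif}
I.~M. Lifshitz, \emph{The energy spectrum of disordered systems}, Adv. Phys.
\textbf{13} (1964).

\bibitem[McK94]{McK}
H.~P. McKean, \emph{A limit law for the ground state of Hill's equation}, J.
Stat. Phys. \textbf{74} (1994).

\bibitem[Mez86]{Mez}
G.~A. Mezincescu, \emph{Internal Lifschitz singularities of disordered
finite-difference Schr\"odinger operators}, Comm. Math. Phys. \textbf{103} (1986).

\bibitem[NL87]{NL}
Th.~M. Nieuwenhuizen and J.~M. Luck, \emph{Lifshitz singularities in random
harmonic chains: periodic amplitudes near the band edge and near special
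frequencies}, J. Stat. Phys. \textbf{48} (1987).

\bibitem[NLCHV86]{NLCHV}
Th.~M. Nieuwenhuizen, J.~M. Luck, J.~Canisius, J.~L. van Hemmen and W.~J.
Ventevogel, \emph{Special frequencies and Lifshitz singularities in binary random
harmonic chains}, J. Stat. Phys. \textbf{45} (1986).

\bibitem[PF92]{PF}
L.~Pastur and A.~Figotin, \emph{Spectra of random and almost-periodic operators},
Springer, Berlin, 1992.

\bibitem[SM21]{SM}
D.~S\'anchez-Mendoza, \emph{Sharp bounds for the integrated density of states of
a strongly disordered 1D Anderson--Bernoulli model}, J. Math. Phys. \textbf{62}
(2021).

\bibitem[Sch57]{Sch}
H.~Schmidt, \emph{Disordered one-dimensional crystals}, Phys. Rev. \textbf{105}
(1957).

\bibitem[Sim85]{Sim85}
B.~Simon, \emph{Lifschitz tails for the Anderson model}, J. Stat. Phys.
\textbf{38} (1985).

\bibitem[Sim87]{Sim87}
B.~Simon, \emph{Internal Lifschitz tails}, J. Stat. Phys. \textbf{46} (1987).

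\end{thebibliography}

\end{document}
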